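\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}_{1}}
\newcommand{\cD}{\mathcal{D}([0,\infty),\mathbb{R}^{d})}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[A short proof of the Functional Stable Limit Theorem]{A short proof of the Functional Stable Limit Theorem for Gibbs-Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A50, 60F17; Secondary 37C30, 60G52.}
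\keywords{Gibbs-Markov map, stable L\'{e}vy process, weak invariance principle, transfer operator, Chentsov's criterion.}

\begin{abstract}
Kocheim, P\"{u}hringer and Zweim\"{u}ller proved that the partial sum processes of heavy-tailed, locally Lipschitz, $d$-dimensional observables over a mixing Gibbs-Markov map converge to a stable L\'{e}vy process in the strong Skorohod $\mathcal{J}_{1}$-topology. We derive their theorem from one elementary estimate for conditional characteristic functions, which gives both convergence of marginals and tightness. The argument is the same for all indices $\alpha\in(0,2)$ and does not presuppose the stable limit theorem. It only requires the local Lipschitz constants to have a finite moment of some positive order, which answers a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}

Ergodic sums of a chaotic map often obey the same limit theorems as sums of independent variables. This note concerns the heavy-tailed case. Let $T$ be a measure preserving map of a probability space $(X,\mathcal{A},\mu)$, let $f:X\rightarrow\R^{d}$ be measurable, and put $\bS_{n}(f):=\sum_{k=0}^{n-1}f\circ T^{k}$. A \emph{Stable Limit Theorem (SLT)} for $f$ provides constants $A_{n}\in\R^{d}$ and $B_{n}>0$ for which, under $\mu$,
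\begin{equation}
\frac{1}{B_{n}}\,(\bS_{n}(f)-A_{n})\Longrightarrow S\quad\text{as }n\rightarrow\infty,\label{Eq_SLT}
\end{equation}
where $S$ is a non-Gaussian stable vector. The \emph{Functional Stable Limit Theorem (FSLT)} is the stronger statement that the \emph{partial sum processes}
\begin{equation}
\sS_{t}^{[n]}:=\frac{1}{B_{n}}\left(\bS_{\lfloor tn\rfloor}(f)-\frac{\lfloor tn\rfloor}{n}A_{n}\right),\quad t\geq0,\label{Eq_Proc}
\end{equation}
converge in distribution, for the Skorohod $\cJ$-topology, to the L\'{e}vy process $\sS$ with $\sS_{1}\overset{d}{=}S$. The two statements are equivalent for iid summands \cite{Sk}, but not for stationary ones, whose large values may come in clusters (see \cite{T2}).

For Gibbs-Markov maps, SLTs are due to Aaronson and Denker \cite{AD} and to Gou\"{e}zel \cite{G}. Tyran-Kami\'{n}ska \cite{T2} obtained the FSLT for real observables which are constant on cylinders, and \cite{CFKM} treats vector-valued observables for $\alpha\in(1,2)$. Both use the method of \cite{T1}, which requires Poisson convergence of the large jumps and a maximal estimate for the small ones. Kocheim, P\"{u}hringer and Zweim\"{u}ller (Theorem 2.1 of \cite{KPZ}) proved the FSLT for all $d\geq1$ and $\alpha\in(0,2)$, assuming that the cylinderwise Lipschitz constant $\vartheta_{f}$ of $f$ satisfies
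\begin{equation}
\mu(\vartheta_{f}>t)=O(\mu(|f|>t))\quad\text{as }t\rightarrow\infty.\label{Eq_Tail}
\end{equation}
They take the SLT from \cite{G}, where it rests on weak perturbation theory and interpolation spaces. They then estimate the oscillation of ergodic sums on cylinders, establish maximal inequalities for these sums, control the $A_{n}$ by means of the iid FSLT, and change the initial measure via \cite{Z}.

Here we replace all of these steps by a single estimate, Proposition \ref{P_Key}. If $\hT$ is the transfer operator, then $\hT^{k}(e^{iu\cdot\bS_{k}(f)})$ is the characteristic function of $\bS_{k}(f)$ conditioned on the position at time $k$. We show that it is \emph{uniformly} close to the characteristic function of the corresponding iid sum. Applied to consecutive blocks of time, this gives convergence of marginals, and the SLT in particular. Averaged over $|u|\leq1$, it shows that an increment over a short time is likely to be small whatever happens afterwards, which is what Chentsov's tightness criterion asks for. The only dynamical result we quote is the spectral gap of the unperturbed operator $\hT$.

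The proof uses (\ref{Eq_Tail}) only through Gou\"{e}zel's weaker condition
\begin{equation}
\int\vartheta_{f}^{\eta}\,d\mu<\infty\quad\text{for some }\eta\in(0,1].\label{Eq_Moment}
\end{equation}
Whether (\ref{Eq_Moment}) suffices for the FSLT was left open in Remark 2.1 of \cite{KPZ}.

Several of the ideas below are borrowed. The plan, marginals followed by tightness, is the classical one also adopted in \cite{KPZ}. Expressing characteristic functions through twisted operators is the method of Nagaev and Guivarc'h (\cite{N}, \cite{GH}), and bounds like Lemma \ref{L_Small} are standard in its application to Gibbs-Markov maps (\cite{AD}, \cite{G}). It was Gou\"{e}zel \cite{G} who used interpolation to obtain, for the leading eigenvalue of the twisted operator, an error exponent exceeding the order of integrability of $f$. Step (ii) in the proof of Proposition \ref{P_Key} is an elementary version of that idea. Chentsov's criterion has served for stable limits in other models, see for example \cite{H}, and independence of the limit from the initial density is a general principle (\cite{E}, \cite{Z}).

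\section{Background and Main result}

We write $|x|$ and $u\cdot x$ for the Euclidean norm and inner product, $\mu(w):=\int w\,d\mu$, and $\Vert w\Vert_{p}$ for the norm of $L_{p}(\mu)$. The symbol $\overset{\nu}{\Longrightarrow}$ denotes convergence in distribution when $X$ carries the probability $\nu$.

\topic{Stable random vectors.} Throughout, $S$ is an $\alpha$-stable vector in $\R^{d}$, $\alpha\in(0,2)$, which is \emph{full}, that is, not confined to an affine hyperplane. The L\'{e}vy process $\sS$ with $\sS_{1}\overset{d}{=}S$ has $\mathbb{E}[e^{iu\cdot\sS_{t}}]=e^{t\psi(u)}$, where $\psi$ is continuous and $\psi(0)=0$. Call $(A_{n},B_{n})_{n\geq1}$ an \emph{iid normalizing sequence} if independent copies $Y_{k}$ of $f$ satisfy
\begin{equation}
\frac{1}{B_{n}}\left(\sum_{k=0}^{n-1}Y_{k}-A_{n}\right)\Longrightarrow S\quad\text{as }n\rightarrow\infty.\label{Eq_iid}
\end{equation}
We write $\mu\circ f^{-1}\in\mathrm{DOA}(S)$ if such a sequence exists. In that case the coordinates of $f$ have regularly varying tails of index $-\alpha$, and $(B_{n})$ is regularly varying of index $1/\alpha$ (Chapter 2 of \cite{IL}). We only need the consequences
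\begin{equation}
\mu(|f|^{\beta})<\infty\ \text{ for }\beta\in(0,\alpha),\qquad nB_{n}^{-\sigma}\longrightarrow0\ \text{ for }\sigma>\alpha.\label{Eq_Classical}
\end{equation}
By the first of these, (\ref{Eq_Tail}) implies (\ref{Eq_Moment}) for every $\eta<\alpha\wedge1$.

\topic{Gibbs-Markov systems.} Our setting is that of \cite{KPZ}. Let $\xi$ be a countable generating partition such that $T$ maps each $Z\in\xi$ invertibly onto a union $TZ$ of elements of $\xi$. Let $v_{Z}:TZ\rightarrow Z$ be the measurable inverse, and $v_{Z}^{\prime}:=d(\mu\circ v_{Z})/d\mu$. Fix $\theta\in(0,1)$ and put $d_{\theta}(x,y):=\theta^{s(x,y)}$, where $s(x,y)$ is the least $n\geq1$ for which $\bigvee_{k<n}T^{-k}\xi$ separates $x$ from $y$. Denote the best $d_{\theta}$-Lipschitz constant of a function $w$ on a set $W$ by $D_{W}(w)$. Then $(X,\mathcal{A},\mu,T,\xi)$ is \emph{Gibbs-Markov} if
\begin{equation}
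\inf_{Z\in\xi}\mu(TZ)>0\quad\text{and}\quad\sup_{Z\in\xi}D_{TZ}(\log v_{Z}^{\prime})<\infty.\label{Eq_GM}
\end{equation}
The function in (\ref{Eq_Tail}) and (\ref{Eq_Moment}) is $\vartheta_{f}:=\sum_{Z\in\xi}D_{Z}(f)1_{Z}$.

The \emph{transfer operator} $\hT w:=\sum_{Z\in\xi}1_{TZ}\,v_{Z}^{\prime}\,(w\circ v_{Z})$ is a positive contraction of every $L_{p}(\mu)$, $1\leq p\leq\infty$. It preserves integrals and satisfies
\begin{equation}
\hT1=1\quad\text{and}\quad\hT^{k}\big((G\circ T^{k})\,w\big)=G\,\hT^{k}w\ \text{ for bounded }G.\label{Eq_Pull}
\end{equation}
As usual, we discard a null set so that these relations hold everywhere.

Given $\eta\in(0,1]$, let $\Vert w\Vert_{\cL}$ be the sum of $\sup|w|$ and the least $L$ such that $|w(x)-w(y)|\leq L\,d_{\theta}(x,y)^{\eta}$ whenever $x,y$ lie in the same element of $\xi$. This norm is submultiplicative. The space $\cL$ of complex functions for which it is finite contains the indicators of cylinders of all ranks, and is therefore dense in $L_{1}(\mu)$. Since $d_{\theta}\leq d_{\theta}^{\eta}=d_{\theta^{\eta}}$, the system is also Gibbs-Markov for the parameter $\theta^{\eta}$. If it is mixing, $\hT$ thus has a \emph{spectral gap} on $\cL$ (Theorem 1.6 of \cite{AD}): there are $C>0$ and $\rho\in(0,1)$ with
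\begin{equation}
\Vert\hT^{j}w-\mu(w)\Vert_{\cL}\leq C\rho^{j}\,\Vert w\Vert_{\cL}\quad\text{for }w\in\cL\text{ and }j\geq0.\label{Eq_Gap}
\end{equation}
By density, $\Vert\hT^{j}h-\mu(h)\Vert_{1}\rightarrow0$ for every $h\in L_{1}(\mu)$.

\topic{Skorohod space.} The space $\cD$ of cadlag paths carries the strong $\cJ$-topology. A tight sequence of processes whose finite-dimensional marginals converge to those of $\sS$ converges to $\sS$ in distribution (Theorem 7.8 in Chapter 3 of \cite{EK}). To check tightness we use \emph{Chentsov's criterion} \cite{C} in the following textbook form (Theorems 8.6 and 8.8 in Chapter 3 of \cite{EK}, compare Theorem 13.5 of \cite{Bi}). Let
\[
Q(x):=1\wedge|x|^{2},\quad x\in\R^{d}.
\]
A sequence of random elements $\sX^{[n]}$ of $\cD$ with $\sX_{0}^{[n]}=0$ is tight if $(\sX_{t}^{[n]})_{n\geq1}$ is tight in $\R^{d}$ for each $t$, and there are $C,\gamma>0$ such that
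\begin{equation}
\mathbb{E}\big[Q(\sX_{t}^{[n]})\big]\leq Ct,\qquad\mathbb{E}\big[Q(\sX_{s}^{[n]}-\sX_{r}^{[n]})\,Q(\sX_{t}^{[n]}-\sX_{s}^{[n]})\big]\leq C(t-r)^{1+\gamma}\label{Eq_Chentsov}
\end{equation}
for all $n\geq1$ and $0\leq r\leq s\leq t$.

\topic{The $\cJ$-FSLT.} The following result contains Theorem 2.1 of \cite{KPZ}.

\begin{theorem}[\textbf{$\cJ$-FSLT for Gibbs-Markov maps}]\label{T_Main}
Suppose that the probability preserving Gibbs-Markov system $(X,\mathcal{A},\mu,T,\xi)$ is mixing, and that $f:X\rightarrow\R^{d}$ has $\mu\circ f^{-1}\in\mathrm{DOA}(S)$, where $S$ is full and $\alpha$-stable, $\alpha\in(0,2)$. Assume (\ref{Eq_Tail}), or merely (\ref{Eq_Moment}).

Then the SLT (\ref{Eq_SLT}) holds precisely for the iid normalizing sequences $(A_{n},B_{n})$. For each of them, and each probability $\nu\ll\mu$, the processes (\ref{Eq_Proc}) satisfy
\begin{equation}
\sS^{[n]}\overset{\nu}{\Longrightarrow}\sS\quad\text{in }(\cD,\cJ).\label{Eq_FSLT}
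\end{equation}
\end{theorem}

\begin{remark}
Condition (\ref{Eq_Moment}) is strictly weaker than (\ref{Eq_Tail}). Take the Bernoulli shift on sequences $(x_{k})_{k\geq0}$ of positive integers with $\mu(x_{0}\geq m)=m^{-\alpha/2}$, and let $f(x):=x_{0}\wedge x_{1}$. Then $\mu(f\geq m)=m^{-\alpha}$, while $\vartheta_{f}(x)=(x_{0}-1)/\theta^{2}$. Hence (\ref{Eq_Tail}) fails, but (\ref{Eq_Moment}) holds for $\eta<\alpha/2$.
\end{remark}

\section{Characteristic Functions and Convergence of Marginals}

From now on the assumptions of Theorem \ref{T_Main} are in force. Decreasing $\eta$ if necessary, we take $\eta<\alpha$, so that $\mu(|f|^{\eta}+\vartheta_{f}^{\eta})<\infty$, and use this $\eta$ to define $\cL$. Constants $C$ may change from line to line. They depend only on the system, on $f$, on the chosen exponents and, once it is fixed, on the normalizing sequence.

\topic{Comparison with independent sums.} We begin with a routine bound.

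\begin{lemma}[\textbf{Size of the perturbation}]\label{L_Small}
For all $u\in\R^{d}$ and $w\in\cL$,
\[
\big\Vert\hT\big((e^{iu\cdot f}-1)\,w\big)\big\Vert_{\cL}\leq C\,|u|^{\eta}\,\Vert w\Vert_{\cL}.
\]
\end{lemma}

\begin{proof}
Put $g:=e^{iu\cdot f}-1$. The average of $v_{Z}^{\prime}$ over $TZ$ is $\mu(Z)/\mu(TZ)$, so (\ref{Eq_GM}) gives $\Vert1_{TZ}\,v_{Z}^{\prime}\Vert_{\cL}\leq C\mu(Z)$. As $v_{Z}$ contracts $d_{\theta}$ and takes its values in $Z$, we get
\[
\Vert\hT(gw)\Vert_{\cL}\leq C\,\Vert w\Vert_{\cL}\sum_{Z\in\xi}\mu(Z)\,\Vert1_{Z}\,g\Vert_{\cL}.
\]
Since $|e^{ia}-e^{ib}|\leq2|a-b|^{\eta}$ for real $a,b$, we have $\Vert1_{Z}\,g\Vert_{\cL}\leq4|u|^{\eta}(|f(x)|^{\eta}+\vartheta_{f}(x)^{\eta})$ for every $x\in Z$. The sum is therefore at most $4|u|^{\eta}\mu(|f|^{\eta}+\vartheta_{f}^{\eta})$.
\end{proof}

The next estimate is the core of the proof. Its point is that $\sigma$ exceeds $\alpha$.

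\begin{proposition}[\textbf{Conditional characteristic functions}]\label{P_Key}
There is some $\sigma>\alpha$ such that, for all $u\in\R^{d}$ and $k\geq0$, the function $w_{k}:=\hT^{k}(e^{iu\cdot\bS_{k}(f)})$ satisfies
\begin{equation}
\Vert w_{k}-\mu(w_{k})\Vert_{\infty}\leq C\,|u|^{\eta}\quad\text{and}\quad\big|\mu(w_{k})-\mu(e^{iu\cdot f})^{k}\big|\leq Ck\,|u|^{\sigma}.\label{Eq_Key}
\end{equation}
\end{proposition}

\begin{proof}
\textbf{(i)} Since $w_{0}=1$ and $|w_{k}|\leq1$, it is enough to consider small $|u|$. Put $g:=e^{iu\cdot f}-1$. By (\ref{Eq_Pull}),
\begin{equation}
w_{k+1}=\hT(e^{iu\cdot f}w_{k})=\hT w_{k}+\hT(gw_{k}),\label{Eq_Rec}
\end{equation}
so that $w_{k}=1+\sum_{j=1}^{k}\hT^{j}(gw_{k-j})$. Subtracting integrals, we obtain
\begin{equation}
w_{k}-\mu(w_{k})=\sum_{j=1}^{k}a_{k,j},\quad\text{where }a_{k,j}:=\hT^{j}(gw_{k-j})-\mu(gw_{k-j}).\label{Eq_Sum}
\end{equation}
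Apply (\ref{Eq_Gap}) to $\hT(gw_{k-j})$. With Lemma \ref{L_Small}, this gives a constant $K$ such that
\[
\Vert a_{k,j}\Vert_{\cL}\leq K\rho^{j}|u|^{\eta}\,\Vert w_{k-j}\Vert_{\cL}.
\]
Let $|u|$ be so small that $2K|u|^{\eta}\leq1-\rho$. If $w_{0},\ldots,w_{k-1}$ have $\cL$-norm at most $2$, then (\ref{Eq_Sum}) shows that $\Vert w_{k}\Vert_{\cL}\leq|\mu(w_{k})|+1\leq2$. By induction this bound holds for all $k$, and hence
\begin{equation}
\Vert a_{k,j}\Vert_{\infty}\leq2K\rho^{j}|u|^{\eta}.\label{Eq_aSup}
\end{equation}
Summing over $j$ proves the first inequality in (\ref{Eq_Key}).

\medskip\noindent\textbf{(ii)} Let $p:=\alpha\vee1<2$, and choose $\beta\in(0,\alpha)$ so close to $\alpha$ that
\[
\sigma:=\beta+(2-p)\eta>\alpha.
\]
From $|g|\leq2\wedge(|u||f|)$ and (\ref{Eq_Classical}) we get $\Vert g\Vert_{p}^{p}\leq4|u|^{\beta}\mu(|f|^{\beta})\leq C|u|^{\beta}$. Moreover, $\Vert a_{k,j}\Vert_{p}\leq2\Vert g\Vert_{p}$, because $|w_{k-j}|\leq1$ and $\hT$ contracts $L_{p}(\mu)$. H\"{o}lder's inequality and (\ref{Eq_aSup}) now give
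\[
\mu(|g\,a_{k,j}|)\leq\Vert a_{k,j}\Vert_{\infty}^{2-p}\,\Vert a_{k,j}\Vert_{p}^{p-1}\,\Vert g\Vert_{p}\leq C\rho^{(2-p)j}\,|u|^{\sigma}.
\]
Integrating (\ref{Eq_Rec}) and using (\ref{Eq_Sum}), we conclude that
\[
\big|\mu(w_{k+1})-\mu(e^{iu\cdot f})\,\mu(w_{k})\big|=\big|\mu\big(g\,(w_{k}-\mu(w_{k}))\big)\big|\leq\sum_{j=1}^{k}\mu(|g\,a_{k,j}|)\leq C|u|^{\sigma}.
\]
As $|\mu(e^{iu\cdot f})|\leq1$, the second inequality in (\ref{Eq_Key}) follows by induction on $k$.
\end{proof}

\topic{Rescaling.} Fix an iid normalizing sequence $(A_{n},B_{n})$ and define
\[
f_{n}:=\frac{f-A_{n}/n}{B_{n}},\qquad\varphi_{n}(u):=\mu(e^{iu\cdot f_{n}}),\qquad P_{n,u}w:=\hT(e^{iu\cdot f_{n}}w).
\]
Then $\sS_{t}^{[n]}=\bS_{\lfloor tn\rfloor}(f_{n})$. Each $P_{n,u}$ is a contraction of $L_{1}(\mu)$, and $P_{n,u}^{k}w=\hT^{k}(e^{iu\cdot\bS_{k}(f_{n})}w)$ by (\ref{Eq_Pull}). Apply (\ref{Eq_Key}) at the point $u/B_{n}$. The centering multiplies all terms by the same constant of modulus one, so that
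\begin{equation}
\begin{split}
\Vert P_{n,u}^{k}1-\mu(P_{n,u}^{k}1)\Vert_{\infty}&\leq C\,|u|^{\eta}B_{n}^{-\eta},\\
|\mu(P_{n,u}^{k}1)-\varphi_{n}(u)^{k}|&\leq C\,|u|^{\sigma}kB_{n}^{-\sigma}.
\end{split}\label{Eq_Scaled}
\end{equation}
Next, (\ref{Eq_iid}) means that $\varphi_{n}^{n}e^{-\psi}\rightarrow1$ uniformly on any given ball around $0$. For large $n$ we can define $\psi_{n}:=\psi+\operatorname{Log}(\varphi_{n}^{n}e^{-\psi})$ on this ball, using the principal logarithm. There,
\begin{equation}
\varphi_{n}=e^{\psi_{n}/n}\quad\text{and}\quad\psi_{n}\longrightarrow\psi\ \text{ uniformly}.\label{Eq_Log}
\end{equation}
Indeed, $\varphi_{n}e^{-\psi_{n}/n}$ is continuous, equals $1$ at $0$, and its values are $n$th roots of unity.

\topic{Convergence of marginals.} We can treat all initial densities at once.

\begin{proposition}[\textbf{Finite-dimensional marginals}]\label{P_Marginals}
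Under every probability $\nu\ll\mu$, the finite-dimensional marginals of $\sS^{[n]}$ converge to those of $\sS$.
\end{proposition}

\begin{proof}
\textbf{(i)} We claim that if $u\in\R^{d}$ and $k_{n}/n\rightarrow t>0$, then
\begin{equation}
P_{n,u}^{k_{n}}h\longrightarrow e^{t\psi(u)}\mu(h)\quad\text{in }L_{1}(\mu),\text{ for every }h\in L_{1}(\mu).\label{Eq_Strong}
\end{equation}
For $h=1$ this is immediate from (\ref{Eq_Scaled}), (\ref{Eq_Log}) and (\ref{Eq_Classical}). For general $h$, note that $\varphi_{n}\rightarrow1$, so $f_{n}\rightarrow0$ in measure, and $P_{n,u}\rightarrow\hT$ strongly on $L_{1}(\mu)$. Thus, for fixed $j$,
\[
\Vert P_{n,u}^{k_{n}}h-\mu(h)\,P_{n,u}^{k_{n}-j}1\Vert_{1}\leq\Vert P_{n,u}^{j}h-\mu(h)\Vert_{1}\longrightarrow\Vert\hT^{j}h-\mu(h)\Vert_{1}\quad\text{as }n\rightarrow\infty.
\]
The limit is arbitrarily small if $j$ is large, while $P_{n,u}^{k_{n}-j}1\rightarrow e^{t\psi(u)}$ by the case $h=1$. This proves (\ref{Eq_Strong}).

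\medskip\noindent\textbf{(ii)} Take $0=t_{0}<t_{1}<\ldots<t_{m}$ and $u_{1},\ldots,u_{m}\in\R^{d}$. Put $k_{n,j}:=\lfloor t_{j}n\rfloor-\lfloor t_{j-1}n\rfloor$ and $h:=d\nu/d\mu$. By (\ref{Eq_Pull}),
\[
\int\exp\Big(i\sum_{j=1}^{m}u_{j}\cdot\big(\sS_{t_{j}}^{[n]}-\sS_{t_{j-1}}^{[n]}\big)\Big)\,d\nu=\mu\big(P_{n,u_{m}}^{k_{n,m}}\cdots P_{n,u_{1}}^{k_{n,1}}h\big).
\]
A product of strongly convergent contractions converges strongly to the product of the limits. By (\ref{Eq_Strong}) the right-hand side therefore tends to $\prod_{j=1}^{m}e^{(t_{j}-t_{j-1})\psi(u_{j})}$, which is the joint characteristic function of the increments of $\sS$.
\end{proof}

\section{Tightness}

We keep the notation of the previous section. The two bounds in Chentsov's criterion come from averaging (\ref{Eq_Scaled}) over the unit ball.

\begin{proposition}[\textbf{$\cJ$-tightness}]\label{P_Tight}
Under every probability $\nu\ll\mu$, the sequence $(\sS^{[n]})_{n\geq1}$ is tight in $(\cD,\cJ)$.
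\end{proposition}

\begin{proof}
\textbf{(i)} Let $G_{n,k}:=Q(\bS_{k}(f_{n}))$ and $\gamma:=\eta/\sigma\in(0,1)$. We first show that
\begin{equation}
\mu(G_{n,k})\leq C\,\frac{k}{n}\quad\text{and}\quad\Vert\hT^{k}G_{n,k}\Vert_{\infty}\leq C\Big(\frac{k}{n}\Big)^{\gamma}\quad\text{for }n\geq1,\ k\geq0.\label{Eq_G}
\end{equation}
Since $G_{n,0}=0$ and $0\leq Q\leq1$, we may assume that $1\leq k\leq n$. For $|u|\leq1$, (\ref{Eq_Log}) gives $|1-\varphi_{n}(u)^{k}|\leq k\,|1-\varphi_{n}(u)|\leq Ck/n$. Also, $B_{n}^{-\sigma}\leq C/n$ by (\ref{Eq_Classical}), and so $B_{n}^{-\eta}\leq Cn^{-\gamma}$. Hence (\ref{Eq_Scaled}) yields, for $|u|\leq1$,
\begin{equation}
|1-\mu(P_{n,u}^{k}1)|\leq C\,\frac{k}{n},\qquad\Vert1-P_{n,u}^{k}1\Vert_{\infty}\leq C\Big(\frac{k}{n}+\frac{1}{n^{\gamma}}\Big)\leq C\Big(\frac{k}{n}\Big)^{\gamma}.\label{Eq_NearOne}
\end{equation}
The function $x\mapsto\int_{|u|\leq1}(1-\cos(u\cdot x))\,du$ is continuous, positive for $x\neq0$, asymptotic to a positive multiple of $|x|^{2}$ at $0$, and has a positive limit at infinity. It therefore dominates a positive multiple of $Q$. As $\hT$ is positive,
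\[
0\leq\hT^{k}G_{n,k}\leq C\int_{|u|\leq1}\operatorname{Re}\big(1-P_{n,u}^{k}1\big)\,du.
\]
Taking the $\mu$-integral, respectively the supremum, we obtain (\ref{Eq_G}) from (\ref{Eq_NearOne}).

\medskip\noindent\textbf{(ii)} We check Chentsov's criterion under $\mu$. Each sequence $(\sS_{t}^{[n]})_{n\geq1}$ is tight by Proposition \ref{P_Marginals}, and $\mu(Q(\sS_{t}^{[n]}))=\mu(G_{n,\lfloor tn\rfloor})\leq Ct$. Given $0\leq r\leq s\leq t$, put $k:=\lfloor sn\rfloor-\lfloor rn\rfloor$ and $l:=\lfloor tn\rfloor-\lfloor sn\rfloor$. By invariance of $\mu$, (\ref{Eq_Pull}) and (\ref{Eq_G}),
\begin{align*}
\mu\big(Q(\sS_{s}^{[n]}-\sS_{r}^{[n]})\,Q(\sS_{t}^{[n]}-\sS_{s}^{[n]})\big)&=\mu\big(G_{n,k}\,(G_{n,l}\circ T^{k})\big)\\
&=\mu\big((\hT^{k}G_{n,k})\,G_{n,l}\big)\leq C\Big(\frac{k}{n}\Big)^{\gamma}\,\frac{l}{n}.
\end{align*}
This vanishes unless $k,l\geq1$. In that case $k\vee l\leq k+l-1<(t-r)n$, so the bound is at most $C(t-r)^{1+\gamma}$. Thus (\ref{Eq_Chentsov}) holds, and $(\sS^{[n]})$ is tight under $\mu$. Tightness under $\nu$ follows, since sets of small $\mu$-measure have uniformly small $\nu$-measure.
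\end{proof}

It remains to put the pieces together.

\begin{proof}[\textbf{Proof of Theorem \ref{T_Main}}]
For every iid normalizing sequence, Proposition \ref{P_Marginals} gives (\ref{Eq_SLT}), and together with Proposition \ref{P_Tight} it gives (\ref{Eq_FSLT}).

Conversely, let $(A_{n},B_{n})$ be any sequence satisfying (\ref{Eq_SLT}). By hypothesis there is an iid normalizing sequence $(A_{n}^{\ast},B_{n}^{\ast})$, and we have just seen that it satisfies (\ref{Eq_SLT}) with the same limit $S$. The coordinates of $S$ are non-degenerate because $S$ is full. The scalar convergence of types theorem (Section VIII.2 of \cite{F}), applied to each coordinate, shows that $B_{n}^{\ast}/B_{n}\rightarrow1$ and $(A_{n}^{\ast}-A_{n})/B_{n}\rightarrow0$. Hence (\ref{Eq_iid}) carries over from $(A_{n}^{\ast},B_{n}^{\ast})$ to $(A_{n},B_{n})$, which is therefore an iid normalizing sequence.
\end{proof}

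\end{document}
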